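\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,longtable,array}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\PIdeg}{\operatorname{PIdeg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\mi}{\mu_\infty}
\newcommand{\cX}{\mathcal X}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bfseries Prime ideals, primitivity and polynomial identities in double extensions of type (14641)\par}
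\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}
\noindent\textbf{Abstract}\quad
We decide which members of the twenty-six Zhang--Zhang families of double extension regular algebras are primitive, and which satisfy a polynomial identity, over an algebraically closed field of any characteristic. We describe their prime spectra and prove that every member satisfies the Dixmier--Moeglin equivalence. We also show that the PI members of the family $\mathbb C$ have PI degree $9\ord((p-1)^3h^3)$. In particular, we answer both questions left open by G\'omez and Venegas.

\medskip
\noindent\textbf{Keywords}\quad Double Ore extension $\cdot$ Polynomial identity $\cdot$ PI degree $\cdot$ Primitive ideal $\cdot$ Dixmier--Moeglin equivalence

\medskip
\noindent\textbf{Mathematics Subject Classification}\quad Primary 16D60 $\cdot$ 16R20 $\cdot$ Secondary 16S36 $\cdot$ 16E65

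\section{Introduction}

The double Ore extensions of Zhang and Zhang \cite{ZZ08} give twenty-six families $\mathbb A,\dots,\mathbb Z$ of Artin--Schelter regular algebras of dimension four \cite[Section 4]{ZZ09}. Question (a) in the introduction of \cite{ZZ09} asks three things about an algebra $B$ of this list: whether it is primitive, whether it is PI, and what $\Spec B$ is.

The closest earlier work is that of G\'omez and Venegas \cite{GV}, in characteristic zero. They find all PI members and compute their PI degrees outside the family $\mathbb C$. They also decide primitivity, except when the twist parameter $h$ is not a root of unity and $B$ is in $\mathbb A$, in $\mathbb Y$, or one of the \emph{degenerate} members
\[
\mathbb D(\pm1,h),\quad \mathbb M(0,h),\quad \mathbb O(0,h)=\mathbb D(-1,h),\quad \mathbb P(0,h),\quad \mathbb W(0,h).
\]
The two gaps are \cite[Questions 9.2 and 11.20]{GV}. Rubiano studied centers \cite{Rub-center} and the PI members of $\mathbb K$ and $\mathbb O$ \cite{Rub-ozone}, also in characteristic zero. For double extensions of $\kk$ and $\kk[t]$ in positive characteristic see \cite{GG}. Here we close both gaps, remove the hypothesis on the characteristic, and pass from the zero ideal to all prime ideals.

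Let $\kk$ be algebraically closed. A \emph{member} is a $\kk$-algebra given by one of the twenty-six presentations, with parameters as in \cite[Table 1]{GV} and with invertible mixed matrix. Invertibility excludes $\mathbb C$ in characteristic three, and $\mathbb E,\mathbb F,\mathbb I,\mathbb J,\mathbb S,\mathbb T,\mathbb U$ in characteristic two. Let $\mi$ be the group of roots of unity, and choose $s,i$ with $s^2=f$ and $i^2=-1$. Table~\ref{tab:uv} attaches scalars $u,v$ to each member. In $\mathbb K$ and $\mathbb L$, the condition $u\in\mi$ means $q,f\in\mi$.

\begin{longtable}{|c|c|c|}
\caption{The scalars $u$ and $v$.}\label{tab:uv}\\
\hline
Family & $u$ & $v$\\\hline
\endfirsthead
$\mathbb A,\mathbb B,\mathbb H,\mathbb Q,\mathbb R,\mathbb V,\mathbb X,\mathbb Y$ & $1$ & $h$\\
$\mathbb C$ & $1$ & $3h^2$\\
$\mathbb E,\mathbb F,\mathbb I,\mathbb J$ & $1$ & $2h^2$\\
$\mathbb S,\mathbb T,\mathbb U$ & $1$ & $2h$\\
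$\mathbb K,\mathbb L$ & $q,\ f$ & $h$\\
$\mathbb D,\mathbb G$ & $p$ & $hp$\\
$\mathbb M,\mathbb O,\mathbb P$ & $(1+s)/(1-s)$ & $h^2(1-f)$\\
$\mathbb N$ & $(f-g)/(f+g)$ & $f^2-g^2$\\
$\mathbb W,\mathbb Z$ & $(s-i)/(s+i)$ & $h^2(1+f)$\\\hline
\end{longtable}

Call a member \emph{additive} if it is degenerate or lies in $\mathbb A,\mathbb H,\mathbb X$ or $\mathbb Y$. Say that $B$ is of \emph{torsion type} if $u\in\mi$ and, when $B$ is additive, $\chr\kk>0$.

\begin{theorem}\label{thm:A}
Let $B$ be a member over an algebraically closed field of any characteristic.
\begin{enumerate}
\item[(i)] $B$ is PI if and only if it is of torsion type and $v\in\mi$.
\item[(ii)] $B$ is primitive if and only if $v\notin\mi$ and one of the following holds:
\begin{enumerate}
\item[(a)] $B$ lies in $\mathbb D,\mathbb G,\mathbb M,\mathbb N,\mathbb O,\mathbb P,\mathbb W$ or $\mathbb Z$, and $u\notin\mi$;
\item[(b)] $\chr\kk=0$, and $B$ is degenerate or lies in $\mathbb A$ or $\mathbb Y$.
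\end{enumerate}
\item[(iii)] $B$ satisfies the Dixmier--Moeglin equivalence: a prime ideal is primitive if and only if it is locally closed, if and only if it is rational.
\end{enumerate}
\end{theorem}

In characteristic zero, (i) is \cite[Theorem 1.1]{GV}, and we use its sufficiency part. By (i), every member over the algebraic closure of a finite field is PI. Part (iii) is not automatic, since the equivalence can fail for noetherian algebras of Gelfand--Kirillov dimension four \cite{BLLM}.

Theorem~\ref{thm:A} follows from a description of $\Spec B$. Throughout, \emph{graded} refers to the bigrading $\deg x_j=(1,0)$, $\deg y_j=(0,1)$. Put $V=\kk x_1+\kk x_2$ and $W=\kk y_1+\kk y_2$, and let $A_x,A_y$ be the planes they generate. The primes containing $W$ or $V$ are those of $A_x$ and $A_y$. Let $\cX$ be the set of graded primes containing neither $V$ nor $W$. By Goodearl and Letzter \cite{GL}, the remaining primes fall into strata indexed by $\cX$, and the stratum of $J$ is the spectrum of a Laurent polynomial ring in $r_J\le2$ variables over a field $K_J$.

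\begin{theorem}\label{thm:B}
The primitive ideals of a member $B$ are those of the two planes and the maximal elements of the strata with $K_J=\kk$. The strata are as follows.
\begin{enumerate}
\item[(i)] If $B$ is of torsion type, it is a twist of a PI member $B_0$. Let $Z$ be the center of $B_0$ and $\nu$ its Nakayama automorphism. Then $J\mapsto J\cap Z$ identifies $\cX/\langle\nu\rangle$ with the set of graded primes of $Z$ containing neither $Z\cap VB_0$ nor $Z\cap WB_0$. We have $K_J=\kk$ exactly when $J\cap Z$ has height two. Every $r_J$ is $2$ if $v\in\mi$, and $0$ otherwise.
\item[(ii)] If $B$ is not of torsion type, $\cX$ and the $r_J$ are given by Table~\ref{tab:spec}. We have $K_J\ne\kk$ exactly for the entries with $I=0$.
\end{enumerate}
\end{theorem}

\begin{longtable}{|c|c|c|c|}
\caption{The strata outside the torsion type. When the condition fails, $r_J=0$.}\label{tab:spec}\\
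\hline
Members & $J\in\cX$ & $r_J$ & Condition\\\hline
\endfirsthead
$\mathbb D,\mathbb G,\mathbb M,\mathbb N,\mathbb O,\mathbb P,\mathbb W,\mathbb Z$ & $0$ & $2$ & $v\in\mi$\\
 & $J_1,\ J_2$ & $1$ & $\rk\langle u,v\rangle=1$\\
 & $J_\pm$ & $2$ & $vu^{\pm1}\in\mi$\\\hline
$\mathbb A$ & $0,\ (x_1,y_1)$ & $2$ & $h\in\mi$\\
 & $(x_1),\ \fg$ & $1$ & $h\in\mi$\\\hline
$\mathbb Y$, degenerate & $0,\ (n,I)$ & $2$ & $h\in\mi$\\
 & $\fg$ & $1$ & $h\in\mi$\\\hline
$\mathbb H$, and $\mathbb X$ with $f=1$ & $(I)$ & $1$ & $h\in\mi$ and $f$ rational\\
 & $(x_1,I)$ & $2$ & $h\in\mi$\\\hline
$\mathbb K,\mathbb L$ & $(I)$ & $1$ & $\rk\langle q,f,h\rangle=1$\\
 & $(x_1,I)$ & $2$ & $hs\in\mi$, resp.\ $h\in\mi$\\
 & $(x_2,I)$ & $2$ & $h\in\mi$, resp.\ $hf\in\mi$\\\hline
\end{longtable}

Here $\rk$ is the torsion-free rank of a subgroup of $\kk^\times$, and $n$ is a normal generator. The ideal $I$ of $A_y$ runs over a set $\mathcal I$ made of $0$ and a one-parameter family. These and the other ideals in the table are constructed in Sections~\ref{sec:mono} and~\ref{sec:normal}. Both theorems are proved in Section~\ref{sec:main}.

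For $\mathbb C$, \cite[Proposition 9.1]{GV} leaves three possible PI degrees. Section~\ref{sec:C} gives the exact value, which completes \cite[Table 3]{GV}.

\begin{theorem}\label{thm:C}
If $\mathbb C(p,h)$ is PI, then $\PIdeg\mathbb C(p,h)=9\ord\bigl((p-1)^3h^3\bigr)$.
\end{theorem}

Theorem~\ref{thm:B}(i) is relative to the commutative ring $Z$, for which we do not give a presentation. In positive characteristic we compute the PI degree only for $\mathbb C$.

\section{Preliminaries}

\subsection{The families}

A member has one quadratic relation in each plane and four mixed relations
\[
(y_1x_1,\ y_1x_2,\ y_2x_1,\ y_2x_2)^T=\Sigma\,(x_1y_1,\ x_2y_1,\ x_1y_2,\ x_2y_2)^T .
\]
All coefficients are integer polynomials in the parameters. By \cite[Theorem 0.1]{ZZ09}, which is stated over any algebraically closed field, $B$ is a strongly noetherian, Auslander regular, Cohen--Macaulay domain, AS-regular of dimension four. Multiplication $A_x\otimes A_y\to B$ is bijective and $VW=WV$. Thus $VB$ and $WB$ are ideals, with quotients $A_y$ and $A_x$.

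The \emph{twist} of $B$ by $\eta\in\kk^\times$ has the product $w*w'=\eta^{ji'}ww'$, for $w,w'$ of degrees $(i,j),(i',j')$. It is the member with mixed matrix $\eta\Sigma$. Twisting preserves graded ideals and their products, hence $\cX$. It fixes $u$ and multiplies $v$ by $\eta$ or $\eta^2$.

\subsection{Strata}

The stratum of a graded prime $J$ consists of the primes whose largest graded subideal is $J$. Let $B_J$ be the localization of $B/J$ at its regular homogeneous elements. It is graded-simple and graded-artinian \cite{GS}. Its center $Z_J$ is a Laurent polynomial ring over the field $K_J=(Z_J)_0$, and the number $r_J$ of variables is the rank of the lattice of degrees occurring in $Z_J$. The map $P\mapsto PB_J\cap Z_J$ is a homeomorphism of the stratum onto $\Spec Z_J$ \cite[Theorem II.2.13]{BG}. The same applies to any noetherian algebra graded by a lattice. If a smaller homogeneous localization of $B/J$ is already graded-simple, its center is $Z_J$, because the denominators of a homogeneous central element form a nonzero graded ideal.

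For $J\in\cX$ let $J^+$ be the intersection of the elements of $\cX$ properly containing $J$, with $J^+=B$ if there are none. Call $J$ \emph{isolated} if $J^+\ne J$. Recall that a prime $P$ is \emph{rational} if the Goldie quotient ring $Q(B/P)$ has center $\kk$.

\begin{lemma}\label{lem:DME}
If $J\in\cX$ is isolated, then $K_J=\kk$. Suppose that every $J\in\cX$ is isolated or has $K_J\neq\kk$. Then $B$ satisfies the Dixmier--Moeglin equivalence, and its primitive ideals are as in Theorem~\ref{thm:B}. In particular, $B$ is primitive if and only if $K_0=\kk$ and $r_0=0$.
\end{lemma}

\begin{proof}
Being connected graded and strongly noetherian, $B$ is Jacobson and satisfies the Nullstellensatz \cite[Theorem 0.4]{ASZ}. So locally closed primes are primitive, on either side, and primitive ideals are rational \cite[Lemma II.7.15]{BG}. Each plane is an affine PI algebra or has finitely many graded primes, so it satisfies the equivalence \cite[Theorem II.8.4]{BG}.

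Let $P$ lie in the stratum of $J\in\cX$. The ring $Z_J/(PB_J\cap Z_J)$ embeds in the center of $Q(B/P)$. Hence, if $P$ is rational, then $K_J=\kk$ and $P$ is maximal in its stratum. Conversely, let $J$ be isolated and $P$ maximal in its stratum. A prime properly containing $P$ lies in the stratum of a larger graded prime, so it contains $J^+VWB$. This graded ideal is not contained in $J$, hence not in $P$. Thus $P$ is locally closed, and therefore rational. All the claims follow.
\end{proof}

Call a nonzero homogeneous element $a$ \emph{scalar normal} if there is a character $\chi_a$ of $\mathbf Z^2$ with $aw=\chi_a(\deg w)\,wa$ for all homogeneous $w$.

\begin{lemma}\label{lem:scalar}
Let $a,b\notin J$ be scalar normal, with linearly independent degrees and $ba=\mu\,ab$. Then $r_J=2$ if $\mu\in\mi$, and $r_J=0$ otherwise.
\end{lemma}

\begin{proof}
On $(\deg a,\deg b)$ the two characters take the values $(1,\mu^{-1})$ and $(\mu,1)$. If $\mu\in\mi$ they have finite order, so powers of $a$ and $b$ are central. Otherwise $\ker\chi_a\cap\ker\chi_b=0$, and this intersection contains every degree occurring in $Z_J$.
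\end{proof}

We also use standard facts on quantum tori \cite{MP,GL}. The center is spanned by monomials, and ideals are generated by central elements. So a torus with homogeneous generators is graded-simple if it has no nontrivial central monomial of degree zero. With two generators, the lattice of central monomials has rank $2$ if the parameter is in $\mi$, and $0$ otherwise. With three generators it has rank $3$, $1$ or $0$, according as the parameters generate a group of rank $0$, $1$ or at least $2$.

\subsection{The even subalgebra}

Let $B'=\bigoplus_{i,j}B_{2i,2j}$, and let $\cX'$ be the set of its graded primes containing neither $V^2$ nor $W^2$. For $\fj\in\cX'$ let $\hat\fj$ be the largest graded ideal of $B$ whose intersection with $B'$ lies in $\fj$. If $I_1I_2\subseteq\hat\fj$ for graded ideals $I_1,I_2$, then $(I_1\cap B')(I_2\cap B')\subseteq\fj$. It follows that $\hat\fj\in\cX$. The next lemma is a form of the correspondence of Cohen and Montgomery \cite{CM}.

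\begin{lemma}\label{lem:even}
For $J\in\cX$ the ideal $J\cap B'$ is semiprime. Every prime $\fj$ minimal over it lies in $\cX'$ and satisfies $\hat\fj=J$ and $r_\fj=r_J$.
\end{lemma}

\begin{proof}
Put $\Lambda=B_J$. Every nonzero graded ideal of $B/J$ contains a regular homogeneous element, and also its square, which lies in the image of $B'$. Applied to $VB$ and $WB$, this shows that $\Lambda$ is strongly graded. Its degree zero part is semisimple, so its even part $\Lambda'$ is a finite product of graded-simple, graded-artinian rings. Since $c^{-1}w=c^{-2}(cw)$, the ring $\Lambda'$ is a localization of $B'/(J\cap B')$. Hence $J\cap B'$ is semiprime, and the factors of $\Lambda'$ are the rings $B'_\fj$. No $\fj$ contains a homogeneous element that is regular modulo $J$, so $\fj\in\cX'$ and $\hat\fj=J$.

As $\Lambda$ is strongly graded by $(\mathbf Z/2)^2$ with identity component $\Lambda'$, this group acts on $Z(\Lambda')=\prod Z_\fj$ with fixed ring $Z_J\cap\Lambda'$ (the Miyashita action, \cite[Chapter 3]{NVO}). The fixed ring is a graded field, so it embeds in each $Z_\fj$. Both $Z_\fj$ and $Z_J$ are integral over it, and so they have the same Krull dimension.
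\end{proof}

\section{Twists of PI members}\label{sec:twist}

Let $B_0$ be a PI member. A noetherian connected graded PI algebra of finite global dimension is a maximal order and a finite module over its center \cite[Corollary 1.2]{SZ}. So the center $Z$ of $B_0$ is an affine graded domain of dimension four. The following proof adapts the Euler characteristic argument commonly used for points of noncommutative surfaces.

\begin{lemma}\label{lem:nu}
Let $\fp$ be a graded prime of $Z$ of height $d\le2$. The primes of $B_0$ lying over $\fp$ are graded and form one orbit under the Nakayama automorphism $\nu$.
\end{lemma}

\begin{proof}
Let $P$ lie over $\fp$. Its largest graded subideal is a prime over $\fp$, so it equals $P$ by incomparability. If $d=0$ then $P=0$, so assume $d\ge1$.

Take a finite free resolution $L$ of the left module $B_0/P$, and put $E^j=\Ext^j(B_0/P,B_0)=H^j(L^*)$. The module $B_0/P$ has GK dimension $4-d$. By the Auslander and Cohen--Macaulay properties, $E^j=0$ for $j<d$, and $E^j$ has GK dimension at most $4-j$. Thus $E^j_\fp=0$ for $j\ne d$. Moreover $E^d_\fp\ne0$, since otherwise $L^*_\fp$, and with it $L_\fp$, would be split exact.

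By local duality, $E^d$ is a twist by $\nu^{\pm1}$ of the graded dual of a local cohomology module of $B_0/P$. Left and right local cohomology of this bimodule agree, so $P$ annihilates that module \cite[Corollary 4.8 and Theorem 5.1]{VdB}. Replacing $\nu$ by its inverse if necessary, we get $E^d\nu(P)=0$. Hence $\nu(\fp)\subseteq\fp$, with equality by height, and $\nu(P)$ also lies over $\fp$.

Now let $P'\ne P,\nu(P)$ lie over $\fp$, and let $F=(B_0/P')_\fp$. This is a simple algebra, finite-dimensional over the residue field of $\fp$. We have $\Ext^j(B_0/P,F)=H^j(L^*\otimes F)$. This vanishes for $j>d$, and for $j=0$ because $P'\ne P$. For $j=d$ it equals $E^d\otimes F$, which is zero because $\nu(P)F=F$. The ranks of the terms of $L$ have alternating sum zero, since $P\ne0$. So $L^*\otimes F$ has Euler characteristic zero, and $\Ext^1(B_0/P,F)=0$ as well.

The ring $(B_0)_\fp$ is a finite module over its local noetherian center. By M\"uller's theorem \cite[Theorem 13.10]{GW}, any two of its simple modules are joined by a chain of nonsplit extensions. We have shown that each step of such a chain stays in one $\nu$-orbit.
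\end{proof}

\begin{proposition}\label{prop:twist}
Let $B$ be the twist of $B_0$ by $\eta$.
\begin{enumerate}
\item[(i)] The map $J\mapsto J\cap Z$ gives the bijection of Theorem~\ref{thm:B}(i).
\item[(ii)] If $J\cap Z$ has height two, then $J$ is isolated. Otherwise $K_J\ne\kk$.
\item[(iii)] If $\eta\in\mi$, then $B$ is PI and every $r_J$ is $2$. Otherwise $B$ is not PI and every $r_J$ is $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The plane $A_x=B_0/WB_0$ is finite over the image of $Z$, which is $Z\cap A_x$. By Noether normalization it is finite over $\kk[a_1,a_2]$, for homogeneous $a_1,a_2\in Z\cap A_x$. Choose $b_1,b_2\in Z\cap A_y$ in the same way. After taking powers, all four have the same total degree $m$. Then $B_0$ is finite over the polynomial ring $\kk[a_1,a_2,b_1,b_2]$.

A prime containing $a_1,a_2$ contains a power of $VB_0$, hence $V$, and likewise for $b_1,b_2$. So $\cX$, and the set of primes of $Z$ in Theorem~\ref{thm:B}(i), consist of the graded primes over the scheme points of $\mathbf P^1\times\mathbf P^1$, with coordinates $(a_1:a_2)$ and $(b_1:b_2)$. These have height at most two, and Lemma~\ref{lem:nu} gives (i).

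In $B$, for $w$ of degree $(i,j)$,
\[
wa_l=\eta^{mj}a_lw,\qquad b_lw=\eta^{mi}wb_l\qquad(l=1,2).
\]
If $J$ lies over a closed point, it is maximal in $\cX$ by incomparability. Otherwise $a_1a_2^{-1}$ or $b_1b_2^{-1}$ is a nonscalar element of $K_J$. This proves (ii).

Each $J\in\cX$ misses some $a_l$ and some $b_{l'}$, so Lemma~\ref{lem:scalar} gives $r_J$. If $\eta\in\mi$, powers of the four elements are central, and $B$ is finite over the subalgebra they generate. Otherwise $a_1,b_1$ generate a quantum plane that is not PI.
\end{proof}

\section{The monomial families}\label{sec:mono}

In this section $\chr\kk\ne2$, and $B$ is a nondegenerate member of $\mathbb M,\mathbb N,\mathbb O,\mathbb P,\mathbb W$ or $\mathbb Z$. We index by signs the monomial data of \cite[Table 2]{GV}. They are bases $e_\pm$ of $V$ and $z_\pm$ of $W$, and signs $\sigma,\tau$, with
\begin{equation}\label{eq:mono}
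z_ae_b=\lambda_{ab}\,e_{\sigma b}\,z_{\tau a}\qquad(a,b\in\{\pm1\}),
\end{equation}
as follows.
{\small
\[
\begin{array}{c|c|c|c|c}
 & z_+,z_- & e_+,e_- & (\sigma,\tau) & (\lambda_{++},\lambda_{+-},\lambda_{-+},\lambda_{--})\\\hline
\mathbb M & y_1\pm iy_2 & x_1\pm is^{-1}x_2 & (-,-) & ih(s+1,\ 1-s,\ s-1,\ -s-1)\\
\mathbb O & y_1\pm iy_2 & x_1\pm isx_2 & (-,-) & h(1-s,\ 1+s,\ 1+s,\ 1-s)\\
\mathbb P & y_1,\ y_2 & x_1\pm sx_2 & (+,-) & h(1+s,\ 1-s,\ 1-s,\ 1+s)\\
\mathbb Z & y_1\pm is^{-1}y_2 & x_1\pm x_2 & (+,-) & ih(s-i,\ -s-i,\ -s-i,\ s-i)\\
\mathbb N & y_1\pm y_2 & x_1,\ x_2 & (-,+) & (f-g,\ f+g,\ -f-g,\ g-f)\\
\mathbb W & y_1\pm y_2 & x_1\pm isx_2 & (-,+) & ih(s-i,\ -s-i,\ s+i,\ i-s)
\end{array}
\]}
These are identities over $\mathbf Z[i,s^{\pm1},h]$ or $\mathbf Z[f,g]$, so they also hold in odd characteristic. The relation of $A_x$ is $e_+^2=e_-^2$ if $\tau=-1$, and $e_-e_+=\pm e_+e_-$ if $\tau=1$. The same rule holds for $A_y$, with $z_\pm$ and $\sigma$. So, up to sign, we may define
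\[
X_{(b+\tau b')/2}=e_be_{b'},\qquad Y_{(\sigma a+a')/2}=z_az_{a'} .
\]
The even part of $A_x$ is the commutative ring on $X_+,X_0,X_-$ with one relation $X_+X_-=\pm X_0^2$, and similarly for $A_y$. For $\epsilon\in\{0,\pm1\}$, the plane relations and \eqref{eq:mono} give
\begin{equation}\label{eq:swap}
VX_\epsilon=X_{\tau\epsilon}V,\quad VY_\epsilon=Y_{\tau\epsilon}V,\quad WX_\epsilon=X_{\sigma\epsilon}W,\quad WY_\epsilon=Y_{\sigma\epsilon}W .
\end{equation}

Write $\sim$ for equality up to a factor in $\mi$. In $\mathbb O$ replace $u$ by $u^{-1}$, which only exchanges the names $J_\pm$. Then $\lambda_{ab}^2\sim vu^{ab}$ in every row. By \eqref{eq:mono},
\[
z_az_{a'}e_be_{b'}=\lambda_{a'b}\,\lambda_{\tau a',b'}\,\lambda_{a,\sigma b}\,\lambda_{\tau a,\sigma b'}\;e_be_{b'}z_az_{a'} .
\]
The square of this scalar is $\sim v^4u^{(\sigma a+a')(b+\tau b')}$. Therefore
\begin{equation}\label{eq:XY}
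Y_\theta X_\epsilon\sim v^2u^{2\epsilon\theta}\,X_\epsilon Y_\theta\qquad(\epsilon,\theta\in\{0,\pm1\}).
\end{equation}

\begin{proposition}\label{prop:mono}
If $u\notin\mi$, then $\cX$ has five elements, with the ranks of Table~\ref{tab:spec}.
\end{proposition}

\begin{proof}
The six generators of $B'$ are normal in $B'$. An ideal in $\cX'$ contains none of the $X$'s, or all but one $X_\epsilon$ with $\epsilon\ne0$. Put $\epsilon=0$ in the first case, and define $\theta$ from the $Y$'s in the same way. For given $(\epsilon,\theta)$, factor out the generators in the ideal and invert the others. We obtain a quantum torus generated by $X_\epsilon,Y_\theta$, together with $r=X_+X_0^{-1}$ if $\epsilon=0$ and $\rho=Y_+Y_0^{-1}$ if $\theta=0$. By \eqref{eq:XY}, its relations that are nontrivial modulo $\mi$ are
\[
\begin{array}{c|l}
\epsilon=\theta=0 & Y_0X_0\sim v^2X_0Y_0,\quad \rho r\sim u^2r\rho\\
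\epsilon\ne0=\theta & Y_0X_\epsilon\sim v^2X_\epsilon Y_0,\quad \rho X_\epsilon\sim u^{2\epsilon}X_\epsilon\rho\\
\epsilon=0\ne\theta & Y_\theta X_0\sim v^2X_0Y_\theta,\quad Y_\theta r\sim u^{2\theta}rY_\theta\\
\epsilon\theta\ne0 & Y_\theta X_\epsilon\sim v^2u^{2\epsilon\theta}X_\epsilon Y_\theta .
\end{array}
\]
As $u\notin\mi$, no nontrivial monomial of degree zero is central, and each torus is graded-simple. So $\cX'$ consists of nine ideals $\fj_{\epsilon\theta}$, each spanned by monomials. The four rows give the ranks listed in Table~\ref{tab:spec} for $0$, $J_1$, $J_2$ and $J_{\epsilon\theta}$.

By \eqref{eq:swap}, the right ideals $X_0B$, $Y_0B$ and $X_+Y_+B+X_-Y_-B$ are two-sided. Each lies in $\hat\fj$ exactly when its generators lie in $\fj$. Hence $\hat\fj_{\epsilon\theta}$ determines $(\epsilon,\theta)$ up to a simultaneous change of sign.

Let $J\in\cX$. By Lemma~\ref{lem:even}, $J\cap B'$ is an intersection of ideals $\fj_{\epsilon\theta}$, so it is spanned by monomials. Let $w$ be one of them, and let $\bar w$ be obtained by changing the sign of each index. Since $\sigma$ or $\tau$ is $-1$, \eqref{eq:swap} gives $\bar wUB=UwB\subseteq J$ for $U=W$ or $U=V$. Thus $\bar w\in J$. So the minimal primes over $J\cap B'$ are permuted by the change of sign. By Lemma~\ref{lem:even}, $\cX$ corresponds to the five classes $\pm(\epsilon,\theta)$, with the same ranks.
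\end{proof}

\section{Families with a normal generator}\label{sec:normal}

The members of $\mathbb D$ and $\mathbb G$, and all additive members, have a normal generator $n$. It is $x_2$ in $\mathbb M(0,h)$ and $x_1$ otherwise. Let $x'$ be the other generator. As in \cite[Sections 3 and 5]{GV} we use $t=n^{-1}x'$, and in $\mathbb G$ we first replace $x_2$ by $x_2+(p-1)^{-1}x_1$. With $f=1$ in $\mathbb X$, the defining relations become
{\small
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c}
 & y_2y_1 & y_1t & y_2t & h^{-1}n^{-1}(y_1,y_2)n & n^{-1}tn\\\hline
\mathbb A & y_1y_2+y_1^2 & ty_1+y_2 & t(y_2-2y_1)-y_2 & (y_1,y_2) & t\\
\mathbb D & py_1y_2 & pty_1-p^{-1}y_2 & p^{-1}(ty_2+y_1) & (-py_1,py_2) & -t\\
\mathbb G & py_1y_2 & pty_1+p^{-1}y_2 & p^{-1}(ty_2+fy_1) & (py_1,py_2) & t\\
\mathbb H & -y_1y_2 & (t+f)y_1 & (t+f)y_2 & (y_2,y_1) & t+1\\
\mathbb X & -y_1y_2 & (t+f)y_1 & (t+f)y_2 & (y_2,y_1) & t\\
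\mathbb Y & -y_1y_2 & (f-t)y_1+y_2 & (f-t)y_2+y_1 & (y_1,y_2) & t\\
\mathbb M(0,h) & -y_1y_2 & -ty_1+y_2 & -ty_2-y_1 & (-y_2,-y_1) & -t\\
\mathbb P(0,h) & -y_1y_2 & (t-1)y_1 & (t+1)y_2 & (y_2,y_1) & -t\\
\mathbb W(0,h) & -y_1y_2 & -ty_1+y_2 & -ty_2+y_1 & (y_2,y_1) & t
\end{array}
\end{equation}}
Let $A=\bigoplus_jt^jA_y$ be the part of $B[n^{-1}]$ of $x$-degree zero, so that $B[n^{-1}]=\bigoplus_jAn^j$. The ring $A$ is an Ore extension of $A_y$: for $w,w'\in A_y$,
\[
wt=t\phi(w)+\delta(w),\qquad \delta(ww')=\delta(w)\phi(w')+w\delta(w'),
\]
where $\phi$ is an automorphism and both maps preserve degrees.

\subsection{The families \texorpdfstring{$\mathbb A$, $\mathbb D$ and $\mathbb G$}{A, D and G}}

Let $B$ be in $\mathbb A$ with $\chr\kk\ne2$, or in $\mathbb D$ or $\mathbb G$ with $p^2\ne1$. In the last two families write $\delta(y_1)=\gamma_1y_2$ and $\delta(y_2)=\gamma_2y_1$, where $\gamma_1\gamma_2\ne0$. Put
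\begin{align*}
\mathbb A:&\quad N=y_1^2, & \Omega&=tN+\tfrac12y_2^2+y_2y_1,\\
\mathbb D,\mathbb G:&\quad N=y_1y_2, & \Omega&=tN+(p^2-1)^{-1}(p\gamma_1y_2^2-\gamma_2y_1^2),
\end{align*}
and $T=A_y[N^{-1}]$. For $\mathbb D$ and $\mathbb G$ the element $\Omega$ is taken from \cite[Lemma 11.7]{GV}.

\begin{lemma}\label{lem:Omega}
$A[N^{-1}]$ is the polynomial ring $T[\Omega]$ in a central variable, and $\Omega x_1=v^2x_1\Omega$.
\end{lemma}

\begin{proof}
The element $N$ is normal in $A_y$ and fixed by $\phi$, so it can be inverted in $A$. In $\mathbb A$ we have $y_2^2y_1=y_1y_2^2+2y_1y_2y_1$ and $(y_2-2y_1)y_1^2=y_1^2y_2$. Hence
\begin{align*}
y_1\Omega&=(ty_1+y_2)y_1^2+\tfrac12y_1y_2^2+y_1y_2y_1=\Omega y_1,\\
y_2\Omega&=ty_1^2y_2-y_2y_1^2+\tfrac12y_2^3+y_2(y_1y_2+y_1^2)=\Omega y_2 .
\end{align*}
In $\mathbb D$ and $\mathbb G$ we have $[y_1,tN]=p\gamma_1y_1y_2^2$ and $[y_2,tN]=\gamma_2y_1^2y_2$, and the other terms of $\Omega$ cancel these commutators. Since $\Omega\in tN+A_y$, its powers are a basis of $A[N^{-1}]$ over $T$. The last claim follows from \eqref{eq:table}.
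\end{proof}

\begin{proposition}\label{prop:ADG}
Let $B$ be in $\mathbb A$ with $\chr\kk=0$, or in $\mathbb D$ or $\mathbb G$ with $p\notin\mi$. Put $\fg=B\cap\Omega B[x_1^{-1},N^{-1}]$. Then $\cX$ consists of
\[
0,\qquad J_1=(x_1),\qquad J_2=\fg,\qquad J_-=(x_1,y_1),
\]
and, in $\mathbb D$ and $\mathbb G$ only, $J_+=(x_1,y_2)$. The ranks are those of Table~\ref{tab:spec}.
\end{proposition}

\begin{proof}
Let $J\in\cX$ with $x_1\notin J$. We claim that $J$ contains no power of $N$. Suppose it does, and put $\mathfrak a=J\cap A_y=JB[x_1^{-1}]\cap A_y$. The plane $A_y$ is a Zhang twist of a polynomial ring, so their graded right ideals correspond. Thus $\mathfrak a$ agrees in large degrees with $cA_y$, where $c$ is the greatest common divisor of its elements. As $c$ divides a power of $N$, we may take $c=y_1^ay_2^b$, with $b=0$ in $\mathbb A$. For large $m$ the space $\mathfrak a_m$ is then stable under $\phi$. It is also stable under $\delta$, because $\delta(w)=wt-t\phi(w)$.

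If $a>0$, the product rule gives
\[
\delta(y_1^ay_2^{m-a})\equiv\kappa\,y_1^{a-1}y_2^{m-a+1}\pmod{y_1^aA_y},
\]
where $\kappa=a$ in $\mathbb A$, and $\kappa=\gamma_1p^{a-m}(1+p^2+\dots+p^{2a-2})$ otherwise. Here $\kappa\ne0$, which contradicts $\delta(\mathfrak a_m)\subseteq y_1^aA_y$. So $a=0$. In $\mathbb D$ and $\mathbb G$, exchanging $y_1,y_2$ and inverting $p$ gives $b=0$. Then $W^m\subseteq J$, so $W\subseteq J$. This proves the claim.

The ring $T$ is simple with center $\kk$: it is a localized Weyl algebra in $\mathbb A$, and a generic quantum torus otherwise. So the nonzero graded ideals of $T[\Omega]$ are generated by powers of $\Omega$. The graded primes of $B[x_1^{-1},N^{-1}]$ are therefore $0$ and $(\Omega)$, which contract to $0$ and $\fg$.

The ring $B/(x_1)$ is a skew polynomial ring over $A_y$ in $x_2$, and it becomes graded-simple when $N$ is inverted. Modulo $x_1$, the element $y_1$ is normal, and so is $y_2$ in $\mathbb D$ and $\mathbb G$. Hence an ideal in $\cX$ properly containing $(x_1)$ contains $J_-$ or $J_+$. The quotients by these are quantum planes, with parameters $h=v/u$ and $\pm hp^2=\pm uv$. This gives the list, and the ranks of $J_\pm$.

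Lemma~\ref{lem:scalar}, applied to $x_1^2$ and $x_1^2\Omega$, gives $r_0$. Both $B/\fg$ and $B/(x_1)$ localize to the graded-simple ring $T[\xi^{\pm1}]$ with $y_j\xi=\pm v\,\xi y_j$. In the first take $\xi=x_1$, and in the second take the class $x_2N$ of $x_1\Omega$. In $\mathbb D$ and $\mathbb G$ this ring is a quantum torus with parameters $u,\pm v,v$. In $\mathbb A$, a nonzero central element $w\xi^j$ is a unit, so $w\in\kk^\times y_1^l$ for some $l$. Commuting it with $y_1$ gives $h^j=1$, and then commuting it with $y_2$ gives $l=0$. So the rank is $1$ if $h\in\mi$, and $0$ otherwise.
\end{proof}

\subsection{The families \texorpdfstring{$\mathbb K$ and $\mathbb L$}{K and L}}

For the rest of this section $y_2y_1=\pm y_1y_2$. Let $\psi$ be one of three automorphisms of $A_y$: the identity, $y_2\mapsto-y_2$, or the exchange of $y_1$ and $y_2$. Let $\mathcal I$ be the set of graded $\psi$-prime ideals of $A_y$ not containing $W$. It consists of $0$ and the pairwise incomparable ideals $\mathfrak q\cap\psi(\mathfrak q)$, with $\mathfrak q$ a graded prime of height one. The elements
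\[
c_1=y_1^2y_2^2,\qquad c_2=y_1^4+y_2^4
\]
are central in $A_y$ and fixed by $\psi$. They generate an ideal containing a power of $W$, so no ideal in $\mathcal I$ or $\cX$ contains both.

\begin{lemma}\label{lem:skew}
Let $R$ be an iterated skew polynomial ring over $A_y$ in $m\in\{1,2\}$ variables $\xi_l$, with $y\xi_l=\lambda_l\xi_l\psi_l(y)$ for $y\in W$, and $\xi_2\xi_1=q\xi_1\xi_2$ if $m=2$. Assume $\psi_m=\psi$ and $\psi_1\in\{1,\psi\}$. For the natural $\mathbf Z^{m+1}$-grading, the graded primes containing neither $W$ nor any $\xi_l$ are the $J=IR$ with $I\in\mathcal I$. For each, $r_J$ is the rank of the lattice of central monomials in the quantum torus on $y$ and the $\xi_l$ with parameters $\lambda_l$ (and $q$, if $m=2$). Moreover $K_0\ne\kk$.
\end{lemma}

\begin{proof}
Inverting the $\xi_l$ gives a crossed product of $A_y$ by $\mathbf Z^m$. Its graded ideals are generated by the $\psi$-stable graded ideals of $A_y$, which proves the first claim. Choose $c_j\notin I$. The elements $\xi_l^2$ and $c_j$ commute with every homogeneous element up to a scalar, and the scalars are those of $\xi_l^2$ and $y^4$ in the torus. So the lattices of central degrees in the two rings are commensurable. Finally $c_1c_2^{-1}\in K_0$.
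\end{proof}

\begin{proposition}\label{prop:KL}
Table~\ref{tab:spec} holds for $\mathbb K$ and $\mathbb L$ when $q,f$ are not both in $\mi$, and $K_J\ne\kk$ when $I=0$.
\end{proposition}

\begin{proof}
Both are rings as in Lemma~\ref{lem:skew}, with $\xi_l=x_l$ and $\psi$ the exchange. In $\mathbb L$ we have $(\lambda_1,\lambda_2)=(hf,h)$ and $\psi_1=\psi$. In $\mathbb K$, after replacing $y_2$ by $s^{-1}y_2$, we have $(\lambda_1,\lambda_2)=(h,hs)$ and $\psi_1=1$. The lemma with $m=1$ gives the ideals in $\cX$ containing $x_1$ or $x_2$.

Any other $J\in\cX$ is stable under conjugation by the normal elements $x_1^2$ and $c_j\notin J$. In a fixed bidegree, these conjugations act on the part of $x_2$-degree $l$ by constant multiples of $q^{-2l}$ and $(\lambda_2/\lambda_1)^{4l}$. One of these sequences has distinct terms, so $J$ is $\mathbf Z^3$-graded. Now apply the lemma with $m=2$. The strata for the two gradings coincide, so their dimensions $r_J$ agree.
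\end{proof}

\subsection{The family \texorpdfstring{$\mathbb Y$}{Y} and the degenerate members}

For an additive member outside $\mathbb A$, the ring $B/(n)$ is as in Lemma~\ref{lem:skew}, with $m=1$, $\xi_1=x'$ and $\lambda_1=\pm h$. Here $\psi$ is the identity in $\mathbb Y$, the sign change in $\mathbb D(\pm1,h)$, and the exchange otherwise. This accounts for the entries $(n,I)$ of Table~\ref{tab:spec}, including those of $\mathbb H$ and $\mathbb X$. It also shows that $K_{(n)}\ne\kk$.

\begin{proposition}\label{prop:Y}
Let $\chr\kk=0$, and let $B$ be degenerate or in $\mathbb Y$. Exactly two ideals in $\cX$ do not contain $n$, namely $0$ and an ideal $\fg$. Their ranks are $2$ and $1$ if $h\in\mi$, and both are $0$ otherwise.
\end{proposition}

\begin{proof}
Let $z_\pm$ be $y_1\pm y_2$ in $\mathbb Y$ and $\mathbb W(0,h)$, $y_1\pm iy_2$ in $\mathbb D(\pm1,h)$ and $\mathbb M(0,h)$, and $y_1,y_2$ in $\mathbb P(0,h)$. By \eqref{eq:table},
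\[
z_\pm t=(at+\lambda_\pm)z_\pm,\qquad a=\pm1,\qquad c:=\lambda_+-\lambda_-\ne0 .
\]
In $\mathbb D(1,h)$ and $\mathbb P(0,h)$ we have $a=1$ and $\lambda_-=-\lambda_+$. Put $Y_\pm=z_\pm^2$ and $Y_0=z_+z_-$; then $nY_\pm\in\kk^\times Y_\mp n$. In the other cases $a=-1$. Put $Y_\pm=z_\mp z_\pm$ and $Y_0=z_+^2=z_-^2$; then $WY_\pm=Y_\mp W$. In both cases the $Y_\theta$ commute and generate the even part of $A_y$, and
\[
Y_+Y_-=\pm Y_0^2,\qquad Y_\theta t=(t+\theta c)Y_\theta,\qquad Y_\theta n^2=h^4n^2Y_\theta,\qquad n^2t=tn^2 .
\]
The elements $n^2$ and $Y_0$ are scalar normal in $B$, so Lemma~\ref{lem:scalar} gives $r_0$.

The ring $B'[n^{-2},Y_0^{-1}]$ has a unit in each even bidegree. Its degree zero part is $\kk[t][\rho^{\pm1}]$, where $\rho=Y_+Y_0^{-1}$ and $\rho t=(t+c)\rho$. This part is simple, so every nonzero ideal in $\cX'$ that misses $n^2$ contains $Y_0$. Such an ideal then contains exactly one of $Y_+,Y_-$. Factoring out $Y_0,Y_\mp$ and inverting $Y_\pm,n^2$ leaves $\kk[t][Y_\pm^{\pm1}][n^{\pm2}]$, which is again graded-simple. So there are exactly two such ideals, $\fj_+\ni Y_-$ and $\fj_-\ni Y_+$. A nonzero central element $F(t)Y_\pm^jn^{2l}$ has $j=0$, since it commutes with $t$. It commutes with $Y_\pm$ exactly when $h^{4l}F(t+c)=F(t)$, that is, when $F$ is constant and $h^{4l}=1$. Hence $r_{\fj_\pm}$ is $1$ if $h\in\mi$, and $0$ otherwise.

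The ideal $\hat\fj_+\in\cX$ contains $Y_0$ but not $n$. Conversely, let $J\in\cX$ be nonzero with $n\notin J$. By Lemma~\ref{lem:even}, $J\cap B'$ is $\fj_+$, $\fj_-$ or $\fj_+\cap\fj_-$. By the rules for $nY_\pm$ and $WY_\pm$, if $J$ contains one of $Y_\pm$ it contains both. So the third case holds, and $J=\hat\fj_+=\hat\fj_-$. This is $\fg$.
\end{proof}

\subsection{The families \texorpdfstring{$\mathbb H$ and $\mathbb X$}{H and X}}

\begin{proposition}\label{prop:HX}
Let $\chr\kk=0$ and let $B$ be in $\mathbb H$ or $\mathbb X$. The ideals in $\cX$ not containing $x_1$ are the $IB$ with $I\in\mathcal I$. They have rank $1$ if $h\in\mi$ and $f$ is rational, and rank $0$ otherwise. Moreover $K_0\ne\kk$.
\end{proposition}

\begin{proof}
Put $e=1$ in $\mathbb H$ and $e=0$ in $\mathbb X$. By \eqref{eq:table}, $c_1$ and $c_2$ are normal and induce the same automorphism, so $c_1c_2^{-1}\in K_0$. Let $J\in\cX$ miss $x_1$, and choose $c\in\{c_1,c_2\}$ outside $J$. On $A_m=\kk[t]\otimes(A_y)_m$, conjugation by $x_1^2$ and by $c$ act, up to scalars, as $t\mapsto t-2e$ and $t\mapsto t+4f$. One of these translations is nontrivial. Taking its logarithm, we see that the $\kk[t]$-module $JB[x_1^{-1}]\cap A_m$ is stable under $d/dt$. It is therefore generated by its intersection with $(A_y)_m$. Thus $J=IB$ with $I=J\cap A_y$. Since $\psi$-stable graded ideals of $A_y$ generate two-sided ideals on either side, primeness of $J$ gives $I\in\mathcal I$.

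Conversely, for $I\in\mathcal I$ let $T_I$ be the graded quotient ring of $A_y/I$, and choose $c\notin I$ as above. The same argument shows that the localization $T_I[t][x_1^{\pm1}]$ of $B/IB$ is graded-simple, so $IB\in\cX$. A nonzero central element of degree $(2j,4l)$ has the form $F(t)x_1^{2j}c^l$, where $F$ has coefficients in $(T_I)_0$. Commuting it with $t$ gives $ej=2fl$. Commuting it with $x_1^2$ and $c$, and comparing leading coefficients, gives $h^{8l}=h^{8j}=1$. On the other hand, if $h\in\mi$ and $ej=2fl$, then a power of $x_1^{2j}c^l$ is central. This gives the rank.
\end{proof}

\section{Positive characteristic and the main theorems}\label{sec:main}

\begin{proposition}\label{prop:PI}
A member of torsion type has a twist that is PI and has $v\in\mi$.
\end{proposition}

\begin{proof}
Twist so that $v=1$ in $\mathbb C,\mathbb E,\mathbb F,\mathbb I,\mathbb J,\mathbb S,\mathbb T,\mathbb U$ and in the nondegenerate members of $\mathbb M,\mathbb N,\mathbb O,\mathbb P,\mathbb W,\mathbb Z$. In all other cases twist so that $h=1$. Then $v\in\mi$. In characteristic zero, a member that is not additive and has $u,v\in\mi$ is PI by \cite[Theorem 1.1]{GV}. So let $\chr\kk=\ell>0$. We use the fact that a ring which is a finite module over a commutative subring is PI \cite[Corollary 13.1.13]{MR}.

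\emph{Additive members.} For $\mathbb A$ with $\ell$ odd, $B$ lies in the central extension $T[\Omega][x_1^{\pm1}]$ of $T$, by Lemma~\ref{lem:Omega}. The Jordan plane is PI in positive characteristic, hence so are $T$ and $B$. In the other cases, including $\mathbb A$ with $\ell=2$, \eqref{eq:table} shows that $y_j^2$ is central in $A_y$ and $[y_j^2,t]\in A_y$. Hence
\[
[y_j^{2\ell},t]=\ell\,y_j^{2\ell-2}[y_j^2,t]=0 .
\]
So $\kk[n^{\pm2\ell},t,y_1^{2\ell},y_2^{2\ell}]$ is commutative. It is normalized by $n$, and $B[n^{-1}]$ is generated over it by the $n^ay_1^by_2^c$ with $0\le a,b,c<2\ell$.

\emph{The other members of $\mathbb M,\mathbb N,\mathbb O,\mathbb P,\mathbb W,\mathbb Z$.} If $\ell$ is odd, the six generators of $B'$ commute up to roots of unity, by \eqref{eq:XY}. So $B'$, and hence $B$, is finite over a commutative subring. If $\ell=2$, both planes are commutative and the mixed relations take the form
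\[
yx=\varphi_0(x)\,y+\varphi_1(x)\,\iota(y)\qquad(x\in V,\ y\in W).
\]
Here $\iota$ is the involution exchanging $y_1$ with $y_2$, or with $s^{-1}y_2$ in $\mathbb Z$. The map $\varphi=\varphi_0+\varphi_1$ has matrix $h\begin{psmallmatrix}1&1\\f&1\end{psmallmatrix}$ or its transpose in $\mathbb M,\mathbb O,\mathbb P,\mathbb W$, matrix $h\begin{psmallmatrix}1&s\\s&1\end{psmallmatrix}$ in $\mathbb Z$, and matrix $(f+g)\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$ in $\mathbb N$. In each case $\varphi^2=v=1$. The cross terms in $yx^2$ cancel, so $yx^2=\varphi(x)^2y$ and $y^2x^2=x^2y^2$. Thus $B$ is a finite right module over the commutative ring $\kk[x_1^2,x_2^2,y_1^2,y_2^2]$.

\emph{All remaining members.} Each parameter is a root of unity, or one of $2^{-1}$, $2^{-1/2}$, $3^{-1/2}$, or the parameter $f$ of $\mathbb G$. Lift roots of unity to roots of unity in characteristic zero, preserving the equations that define the family. Lift the three constants to themselves, and $f$ in $\mathbb G$ to an indeterminate. We obtain a domain $O$ of characteristic zero, a homomorphism $O\to\kk$, and a member $\tilde B$ with parameters in $O$. It is not additive and has $u,v\in\mi$, so it is a PI domain and satisfies a standard identity. The $O$-span of its ordered monomials is a subring, whose base change to $\kk$ is $B$. The standard identity is multilinear with integer coefficients, so it holds in $B$.
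\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $B$ be of torsion type. By Proposition~\ref{prop:PI} it is the twist of a PI member by some $\eta$, and $\eta\in\mi$ if and only if $v\in\mi$. Proposition~\ref{prop:twist} and Lemma~\ref{lem:DME} give both theorems for $B$. In particular $K_0\ne\kk$, so $B$ is not primitive.

Let $B$ not be of torsion type. Then $u\notin\mi$, or $B$ is additive and $\chr\kk=0$. In the six monomial families, $u\notin\mi$ forces $B$ to be nondegenerate and $\chr\kk\ne2$. So Sections~\ref{sec:mono} and~\ref{sec:normal} cover every case and prove Table~\ref{tab:spec}. The entries with $I=0$ have $K_J\ne\kk$. All other entries are isolated. Indeed, for $\mathbb Y$ and the degenerate members we have $0^+\supseteq n\fg$ and $n\in\fg^+$, and each remaining entry is contained in only finitely many ideals of $\cX$. Lemma~\ref{lem:DME} now gives Theorem~\ref{thm:B} and Theorem~\ref{thm:A}(iii). The condition $K_0=\kk$, $r_0=0$ is that of Theorem~\ref{thm:A}(ii). Finally, a PI member has $K_0\ne\kk$ and $r_0=2$ by Proposition~\ref{prop:twist}. No member in Table~\ref{tab:spec} has both properties, so $B$ is not PI.
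\end{proof}

\section{The PI degree of the family \texorpdfstring{$\mathbb C$}{C}}\label{sec:C}

Let $B=\mathbb C(p,h)$, with $p$ a primitive cube root of unity. Then $x_2x_1=px_1x_2$, $y_2y_1=py_1y_2$ and
\[
\Sigma=h\begin{pmatrix}-1&p^2&1&-p\\-p&1&1&-p\\-p&-2p^2&p&-p\\-p&p^2&1&-1\end{pmatrix}.
\]
Put $a=y_1^2y_2$, $b=y_1^3-y_2^3$ and $\beta=(p-1)^3h^3=3(2p+1)h^3$. By the proof of \cite[Proposition 5.17]{ZZ09}, in the form given in the proof of \cite[Theorem 6.5]{GV},
\begin{equation}\label{eq:ab}
ax=p^2\beta\,xa,\qquad bx=\beta\,xb\qquad(x\in V).
\end{equation}
Also $ay=p\,ya$ and $by=yb$ for $y\in W$.

Let $\Lambda$ be the localization of $B$ at its nonzero homogeneous elements, and let $D=\Lambda_{0,0}$, a division ring. We first determine $D$. It contains
\[
t=x_1^{-1}x_2,\qquad \rho=y_2y_1^{-1},\qquad \xi=t-t^{-2},\qquad \zeta=ab^{-1}=\frac{p\rho}{1-\rho^3}.
\]

\begin{lemma}\label{lem:xi}
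For $0\ne w\in\Lambda_{i,j}$ we have $w\xi w^{-1}=p^{j-i}\xi$ and $w\zeta w^{-1}=p^{i-j}\zeta$.
\end{lemma}

\begin{proof}
It suffices to take $w\in V$ or $w\in W$. The claim for $\zeta$ follows from the relations of $a$ and $b$. Since $x_1tx_1^{-1}=p^{-1}t$ and $x_2=x_1t$, the claim for $\xi$ holds on $V$.

Let $\mathbf y=(y_1,y_2)^T$. The mixed relations read $\mathbf yx_l=h\,x_1L_l\,\mathbf y$, with
\[
L_1=\begin{pmatrix}-1+p^2t&1-pt\\-p-2p^2t&p-pt\end{pmatrix},\qquad
L_2=\begin{pmatrix}-p+t&1-pt\\-p+p^2t&1-t\end{pmatrix}.
\]
Using $1+p+p^2=0$ we find $\det L_1=-3t^2$, $\det L_2=-3p^2t$ and
\begin{equation}\label{eq:char}
\det(L_2-XL_1)=-3\,(t^2X^2+pX+p^2t).
\end{equation}
So $\mathbf yt=M\mathbf y$, where the invertible matrix $M=L_1^{-1}L_2$ is a root of \eqref{eq:char}. Now
\[
(X-pt)(t^2X^2+pX+p^2t)=t^2\,(X^3-p\xi X^2-1).
\]
Hence $M-M^{-2}$ is the scalar matrix $p\xi$, and $\mathbf y\xi=(M-M^{-2})\mathbf y=p\xi\,\mathbf y$.
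\end{proof}

\begin{lemma}\label{lem:D}
The center of $D$ is $K=\kk(\xi,\zeta)$, and $[D:K]=9$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:xi}, $K$ is central in $D$ and is normalized by all nonzero homogeneous elements. For $0\le i\le m$ and $0\le j\le m'$, the elements $x_1^mt^i\rho^jy_1^{m'}$ are nonzero multiples of the ordered monomials of degree $(m,m')$. So the $t^i\rho^j$ are linearly independent. Clearing denominators on the left and on the right, we see that multiplication $\kk(t)\otimes\kk(\rho)\to D$ is injective. Since
\[
[\kk(t):\kk(\xi)]=[\kk(\rho):\kk(\zeta)]=3,
\]
the nine elements $t^i\rho^j$ with $0\le i,j\le2$ are independent over $\kk[\xi,\zeta]$, hence over $K$. Their $K$-span contains every $x_1^{-m}B_{m,m'}y_1^{-m'}$.

Any ten elements of $D$ can be written as $c^{-1}w_l$, with $c$ and the $w_l$ in one component $B_{m,m'}$. The $x_1^{-m}w_ly_1^{-m'}$ are dependent over $K$. As $x_1$ and $c$ normalize $K$, so are the $c^{-1}w_l$. Thus $[D:K]=9$.

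The dimension of $D$ over its center is a square dividing $9$, so it remains to show that $D$ is not commutative. From $y_2=\rho y_1$ and $\mathbf yt=M\mathbf y$ we get
\[
\rho\,(M_{11}+M_{12}\rho)=M_{21}+M_{22}\rho .
\]
If $t$ and $\rho$ commuted, the independence of $1,\rho,\rho^2$ over $\kk(t)$ would force $M$ to be scalar. But the quadratic in \eqref{eq:char} has distinct roots, since $p^2(1-4t^3)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Since $B$ is PI, \eqref{eq:ab} shows that $\beta$ has finite order, say $m$. By Lemma~\ref{lem:xi}, conjugation by $x_1y_1$ fixes $K$. By Lemma~\ref{lem:D} and the Skolem--Noether theorem it is inner on $D$. So there is a unit $g\in\Lambda_{1,1}$ centralizing $D$. By \eqref{eq:ab}, $bw=\beta^iwb$ for all $w\in\Lambda_{i,j}$. Thus $b$ centralizes $D$, and $bg=\beta gb$.

The degrees $(1,1)$ and $(0,3)$ of $g$ and $b$ form a basis of the lattice $\{(i,j):i\equiv j\bmod3\}$. Hence
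\[
R:=\bigoplus_{i\equiv j\ (3)}\Lambda_{i,j}=D\otimes_KK_\beta[g^{\pm1},b^{\pm1}],
\]
where the second factor is the quantum torus over $K$ with parameter $\beta$. It has PI degree $m$, so $Q(R)$ has dimension $9m^2$ over its center $L\supseteq K$.

We finish with a crossed product count of the kind used in \cite{GV}. The element $x_1$ normalizes $R$, and $x_1^3\in R$. Therefore
\[
Q(B)=Q(R)\oplus Q(R)x_1\oplus Q(R)x_1^2,
\]
and the summands are the three eigenspaces of conjugation by $\xi$. A central element commutes with $\xi$, so it lies in $Q(R)$. The center of $Q(B)$ is thus the fixed field in $L$ of conjugation by $x_1$. This automorphism of $L$ has order three, because its cube is trivial and it moves $\xi$. Hence $Q(B)$ has dimension $3\cdot9m^2\cdot3=(9m)^2$ over its center.
\end{proof}

\begin{remark}
In the notation of \cite[Question 9.2]{GV}, where $n=\operatorname{lcm}(3,\ord\beta)$, the PI degree is $9n$ when $3$ divides $\ord\beta$, and $3n$ otherwise. The value $n$ never occurs.
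\end{remark}

\end{document}
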